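\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb{R}}
\newcommand\Sph{\mathbb{S}^{d-1}}
\newcommand\FF{\mathcal{F}}

\title[Transitivity for folding maps]
{A short proof of transitivity for folding maps on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burchard, Chambers, and Dranovski determined which families of folding
maps on $\Sph$ admit a sequence whose trajectories are all dense.
We give a short, elementary proof of their theorem. It applies one
integral identity to the distance of closest approach to a target point.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
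\section{Introduction}

This note concerns the difference between reflecting a sphere and
folding it. A reflection is undone by repeating it. A fold reflects
one hemisphere onto the other, which stays in place, and it cannot
be undone.

Suppose that a family of reflections generates a dense subgroup of the
orthogonal group, so that its products carry any point of the sphere
arbitrarily close to any other.
{\em When does this remain true after each reflection has been
replaced with a fold?} Burchard, Chambers, and Dranovski~\cite{BCD}
showed that it does precisely when the open target hemispheres cover the
sphere. Moreover, a single sequence of folds then works for all starting
points (Theorem~\ref{Thm:dense}).

Their proof passes through a description of the covering condition by
convex hulls, a study of sets that are invariant up to measure zero, an
expansion in spherical harmonics, and a thickening argument that returns
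from measure to topology. We give a proof that needs none of these.
The idea is to work with a function, the distance of closest approach
to a given target. This function is continuous and can only increase
under a fold, and one integration shows that such a function is constant.
The unique ergodicity of the random walk (Theorem~\ref{Thm:ergodic})
is then obtained by averaging.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec:main}

We use the notation of~\cite{BCD}. Write $\Sph$ for the unit sphere in
$\RR^d$, and $\sigma$ for its uniform probability measure.
A direction $u\in\Sph$ determines the open half-space
$H_u=\{x \mid x\cdot u>0\}$, the reflection $R_ux=x-2(x\cdot u)u$,
and the {\bf folding map}
$$
F_ux=\begin{cases}
x\,, & \text{if}\ x\cdot u\ge 0\,,\\
R_ux\,, & \text{if}\ x\cdot u\le 0\,.
\end{cases}
$$
Thus $F_u$ replaces the coordinate $x\cdot u$ by its absolute value and
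keeps the component orthogonal to $u$. It follows that $F_ux$ is jointly
continuous in $u$ and $x$, and that $F_u$ is {\bf non-expansive}:
$|F_ux-F_uy|\le|x-y|$. Given a sequence of directions $(u_n)_{n\ge1}$,
the {\bf trajectory} of $x$ consists of the points $x_0=x$ and
$x_n=F_{u_n}x_{n-1}$ for $n\ge 1$.

The main theorem of~\cite{BCD} reads as follows.

\begin{Thm}[Transitivity]\label{Thm:dense}
Suppose that $G\subset\Sph$ has the following properties:
\begin{itemize}
\item[(C1)] every point of $\Sph$ lies in $H_u$ for some $u\in G$;
\item[(C2)] the group $\langle G\rangle$ generated by the $R_u$ with
$u\in G$ is dense in $O(d)$.
\end{itemize}
Then there is one sequence $(u_n)_{n\ge1}$ in $G$ under which all
points of $\Sph$ have dense trajectories.
\end{Thm}

Neither hypothesis can be dropped. If $v\in\Sph$ lies in no $H_u$ with
$u\in G$, then $-v$ is fixed by all the folds. If some trajectory is
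dense, then the closure of $\langle G\rangle$ acts transitively on
$\Sph$. It therefore contains every conjugate $R_{Qu}=QR_uQ^{-1}$,
hence every reflection, and equals $O(d)$.

A function satisfies $\phi\circ F_u\ge\phi$ exactly when it is unchanged
by two-point symmetrization in the direction $u$.
The next statement is~\cite[Corollary 1]{BCD}.

\begin{Cor}\label{cor:radial}
Assume {\rm (C1)} and {\rm (C2)}. A continuous function $\phi$ on $\RR^d$
is radial if and only if $\phi\circ F_u\ge\phi$ for all $u\in G$.
\end{Cor}

In~\cite{BCD} this is deduced from the theorem. In
Section~\ref{sec:dense} we go the other way: we prove the statement about
functions directly (Lemma~\ref{lem:key}), and the theorem follows.
That section quotes no results, and can be read next.

Now let the directions be drawn independently from a Borel probability
measure $\mu$ on $\Sph$. A Borel probability measure $\rho$ on $\Sph$
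is {\bf invariant} for the resulting random walk if
\begin{equation}\label{eq:invariant}
\rho(A)=\int \rho\bigl(F_u^{-1}(A)\bigr)\,d\mu(u)
\end{equation}
for all Borel sets $A$. In Section~\ref{sec:random} we recover the
second theorem of~\cite{BCD}.

\begin{Thm}[Unique ergodicity]\label{Thm:ergodic}
If {\rm (C1)} and {\rm (C2)} hold for the support of $\mu$, then the random
walk has exactly one invariant probability measure. This measure is
positive on every non-empty open subset of $\Sph$.
\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and related work}
\label{sec:related}

The problem comes from the theory of rearrangements. Burchard and
Fortier~\cite[Theorem 2.2]{BF} proved that random two-point
symmetrizations converge to the symmetric decreasing rearrangement
when an associated family of folds has dense orbits, and asked which
families do. Theorem~\ref{Thm:dense} is the answer. Conditions for
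reflections to generate full rotational symmetry are given
in~\cite[Section 4]{BCD}, and were studied further by Bianchi, Gardner,
and Gronchi~\cite{BGG}. We know of no proof of Theorem~\ref{Thm:dense}
other than the original one.

Our argument keeps two ideas from that proof. The first is to play the
first moment against (C1), which is done for sets
in~\cite[Lemma 5.1]{BCD}. The second is to concatenate finite sequences
of folds, and to control nearby starting points by non-expansiveness.
The effect of folding on first moments is also familiar elsewhere.
Brasco and Magnanini~\cite[Section 2]{BM} use it to detect mirror
symmetries of convex bodies, and Eq.~\eqref{eq:moment} below is a relative
of the polarization identity in~\cite[Lemma 4.1]{BF}.

The simplification comes from the object to which these ideas are
applied. The first moment of a set detects its symmetry only up to
measure zero, and says nothing about an orbit closure that might itself
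have measure zero. Lemmas 5.2 and 5.3 of~\cite{BCD} are needed to get
around this. For a continuous function, the first moment gives symmetry
at every point, and (C2) applies at once. We also use (C1) just as it is
stated, on a single vector, which makes the convexity argument
of~\cite[Proposition 4.1]{BCD} unnecessary. Finally, one recursion
replaces the nested constructions over scales and coverings.

There is a discrete counterpart of Theorem~\ref{Thm:dense}. Hivert,
Schilling, and Thi\'ery \cite[Section 4]{HST}, drawing on ideas of
Kashiwara, showed by means of alcove walks that the folds associated with
the simple roots of an affine Weyl group act transitively on the chambers
of the finite Weyl group. Our argument covers this case as well
(Proposition~\ref{prop:orbits}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Increasing functions and dense trajectories}
\label{sec:dense}

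Under (C1), a function that increases under the folds is symmetric
under the reflections.

\begin{lem}\label{lem:key}
Let $G$ satisfy {\rm (C1)}, and let $\phi:\Sph\to\RR$ be continuous, with
$\phi\circ F_u\ge\phi$ for all $u\in G$. Then $\phi\circ R_u=\phi$ for
all $u\in G$. If {\rm (C2)} also holds, then $\phi$ is constant.
\end{lem}

\begin{proof}
Set $b=\int\phi(x)\,x\,d\sigma(x)\in\RR^d$. Since $R_u$ preserves $\sigma$
and changes the sign of $x\cdot u$,
\begin{equation}\label{eq:moment}
\int \bigl(\phi(x)-\phi(R_ux)\bigr)\,(x\cdot u)\,d\sigma(x)=2\,b\cdot u\,.
\end{equation}
For $u\in G$ the integrand is nonnegative: this is the hypothesis
when $x\cdot u\le0$, and the integrand is unchanged by $x\mapsto R_ux$.
Hence $b\cdot u\ge0$ for all $u\in G$. This forces $b=0$, since otherwise
the point $-b/|b|$ would violate (C1). The integrand, being continuous and
nonnegative, must then vanish identically, and so $\phi\circ R_u=\phi$.
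Under (C2), continuity gives $\phi\circ Q=\phi$ for all $Q\in O(d)$,
that is, $\phi$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:dense}]
Let $\FF$ be the set of all compositions of one or more folds with
directions in $G$. Fix $y\in\Sph$, and consider the distance of
closest approach
$$
\phi(x)=\inf_{W\in\FF}|Wx-y|\,.
$$
It is $1$-Lipschitz, because each $W$ is non-expansive. It satisfies
$\phi\circ F_u\ge\phi$ for $u\in G$, because $W\in\FF$ implies
$WF_u\in\FF$. It vanishes at $y$, because by (C1) some fold fixes $y$.
By Lemma~\ref{lem:key}, $\phi\equiv0$. Thus any point can be folded
arbitrarily close to any other.

Take a sequence $(p_k,q_k)_{k\ge1}$ that runs through a countable dense
subset of $\Sph\times\Sph$, visiting each element infinitely often.
Choose $W_1,W_2,\ldots\in\FF$ in turn, so that $W_k$ brings the point
$W_{k-1}\cdots W_1p_k$ within $1/k$ of $q_k$. Let $(u_n)$ list the
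directions of $W_1,W_2,\dots$ in the order in which they are applied.
For any $x,y\in\Sph$, the point $W_k\cdots W_1x$ lies on the trajectory
of $x$, and non-expansiveness gives
\begin{equation}\label{eq:approach}
|W_k\cdots W_1x-y|\le|x-p_k|+\tfrac1k+|q_k-y|\,.
\end{equation}
The right-hand side tends to zero along a subsequence.
\end{proof}

The uniform density obtained in~\cite{BCD} is contained in
Eq.~\eqref{eq:approach}. Given $\eps>0$, the open sets of pairs $(x,y)$
where the right-hand side is less than $\eps$ cover $\Sph\times\Sph$
as $k$ varies. By compactness finitely many suffice. Hence there is an
$N$ such that every trajectory comes within $\eps$ of every point
during its first $N$ steps.

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
If $\phi\circ F_u\ge\phi$ for all $u\in G$, apply Lemma~\ref{lem:key} to
$x\mapsto\phi(rx)$ for each $r>0$. The converse holds because $|F_ux|=|x|$.
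\end{proof}

The same proof identifies the trajectories when (C2) fails.

\begin{prop}\label{prop:orbits}
Let $G$ satisfy {\rm (C1)}, and let $K$ be the closure of
$\langle G\rangle$ in $O(d)$. There is a sequence in $G$ under which the
trajectory of each $x\in\Sph$ is a dense subset of the orbit $Kx$.
\end{prop}

\begin{proof}
Folds with directions in $G$ map each $K$-orbit into itself. By the first
part of Lemma~\ref{lem:key}, the distance of closest approach to $y$ is
$K$-invariant, and so it vanishes on $Ky$. Now repeat the construction of
$(u_n)$, taking the pairs $(p_k,q_k)$ from a countable dense subset of
$\{(x,y)\mid y\in Kx\}$. The choice of $W_k$ is possible because
$W_{k-1}\cdots W_1p_k$ and $q_k$ lie in the same orbit, and
Eq.~\eqref{eq:approach} gives the claim.
\end{proof}

For example, the unit normals to the walls of an alcove of an affine
Weyl group, all pointing inward or all outward, satisfy (C1) because
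the alcove is bounded. Here $K$ is the finite Weyl group, and we obtain
the transitivity result of~\cite{HST}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The invariant measure}
\label{sec:random}

Let $G$ be the support of $\mu$. Call $A\subset\Sph$
{\bf positively invariant} if $F_u(A)\subset A$ for all $u\in G$.
By Theorem~\ref{Thm:dense}, a non-empty closed set with this property
is the whole sphere. The rest is the standard averaging argument for
equicontinuous Markov operators, together with a maximum principle as
in~\cite[Section 6]{BCD}. It is shown there that the iterates $T^n\phi$
below converge even without averaging; we neither need nor reprove
that fact.

\begin{proof}[Proof of Theorem~\ref{Thm:ergodic}]
For continuous $\phi$, set
$$
T\phi(x)=\int\phi(F_ux)\,d\mu(u)\,,\qquad
M_N\phi=\frac1N\sum_{n=0}^{N-1}T^n\phi\,.
$$
The operator $T$ preserves continuity and positivity, fixes constants,
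and increases neither the sup-norm nor the Lipschitz constant.
Eq.~\eqref{eq:invariant} says that $\int T\phi\,d\rho=\int\phi\,d\rho$
for all continuous $\phi$. By telescoping,
\begin{equation}\label{eq:telescope}
\|M_NT\phi-M_N\phi\|_\infty=\|TM_N\phi-M_N\phi\|_\infty
\le\tfrac2N\|\phi\|_\infty\,.
\end{equation}
Hence any weak-$*$ limit point of the probability measures
$\phi\mapsto\int M_N\phi\,d\sigma$ is invariant, which proves existence.

For uniqueness, let $\phi$ be Lipschitz. By the Arzel\`a--Ascoli theorem
and Eq.~\eqref{eq:telescope}, a subsequence of $(M_N\phi)$ converges
uniformly to a function $\psi$ with $T\psi=\psi$. If $\psi$ is maximal
at $x$, then it is maximal at $F_ux$ for $\mu$-almost every $u$, and by
continuity for every $u\in G$. The set of maximum points is therefore
non-empty, closed, and positively invariant, so $\psi$ is a constant.
Every invariant $\rho$ satisfies $\int\phi\,d\rho=\int M_N\phi\,d\rho$,
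and in the limit $\int\phi\,d\rho=\psi$. Since $\psi$ does not depend on
$\rho$ and Lipschitz functions are dense in $C(\Sph)$, the measure $\rho$
is unique.

Finally, let $x$ lie in the support of $\rho$, let $u\in G$, and let $A$
be an open set containing $F_ux$. There are open neighborhoods $B$ of $x$
and $U$ of $u$ with $F_v(B)\subset A$ for all $v\in U$.
Eq.~\eqref{eq:invariant} gives $\rho(A)\ge\rho(B)\,\mu(U)>0$. Thus the
support of $\rho$ is positively invariant, and equals $\Sph$.
\end{proof}

\end{document}
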